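\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\step}[1]{\smallskip\noindent\emph{\underline{$\triangleright$ #1.}}}

\begin{document}

\title[Almost global existence for NLS by adiabatic switching]{Almost global existence for nonlinear Schr\"odinger equations on $\mathbb T^d$ in low regularity by adiabatic switching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bernier and Gr\'ebert proved that, for suitable bounded Fourier multipliers, the solutions of the nonlinear Schr\"odinger equation on $\mathbb T^d$ of size $\eps$ in $H^{s_0}$, $s_0>d/2$, keep their Sobolev norms bounded up to the time $\exp\big(\frac{|\log\eps|^2}{4\log|\log\eps|}\big)$. We give a short self-contained proof of this theorem, with the same time and for a set of multipliers which contains theirs. The Birkhoff iteration is replaced by one explicit change of variables: the flow of the equation itself, with the nonlinearity switched on smoothly during a time $1/\eps$. An energy identity gives the new Hamiltonian, and integration by parts shows that its non-resonant coefficients are negligible.
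\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

To show that small solutions of a Hamiltonian PDE on a torus stay small far beyond the time given by the local theory, one usually removes the non-resonant terms of the Hamiltonian one degree at a time. In this note we deal with all the degrees at once, for the equation
\begin{equation}\label{NLS}\tag{NLS}
i\partial_t u=-\Delta u+V*u+\sigma|u|^{2p}u,\qquad u(0)=u^{(0)},
\end{equation}
on $\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$. Here $d,p\geq1$ are integers, $\sigma=\pm1$ and $V\in\ell^\infty(\mathbb Z^d;\mathbb R)$. We write $u=(2\pi)^{-d/2}\sum_k u_ke^{ik\cdot x}$, and the operator $\omega=-\Delta+V*$ multiplies $u_k$ by
$$
\omega_k=|k|^2+(2\pi)^{-d/2}V_k .
$$
We give a new proof of the main theorem of \cite{BG25}.

\begin{theorem}[Bernier--Gr\'ebert]\label{th-main}
Let $V$ belong to the non-empty set $\mathcal V$ of Definition \ref{def:V} and let $s_0>d/2$. There is $\eps_0=\eps_0(s_0,V,d,p)>0$ with the following property. If $0<\eps:=\|u^{(0)}\|_{H^{s_0}}\leq\eps_0$, then \eqref{NLS} has a unique solution
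$$
u\in C^0([-T_\eps,T_\eps];H^{s_0})\cap C^1([-T_\eps,T_\eps];H^{s_0-2}),\qquad T_\eps=\eps^{-\frac{|\log\eps|}{4\log|\log\eps|}}.
$$
For every $s\geq0$ such that $u^{(0)}\in H^s$, this solution belongs to $C^0([-T_\eps,T_\eps];H^s)$ and
\begin{equation}\label{eq:main}
\|u(t)\|_{H^s}\leq C_s\|u^{(0)}\|_{H^s}\quad\text{for } |t|\leq T_\eps,
\end{equation}
where $C_s$ depends only on $s$.
\end{theorem}

\begin{remark}
Let $B_0=\{k\in\mathbb Z^d:|k|<2\}$ and $B_n=\{k\in\mathbb Z^d:2^n\leq|k|<2^{n+1}\}$, $n\geq1$, be the dyadic blocks. The set $\mathcal V$ contains the set used in \cite{BG25}. It also contains almost every realization of
\begin{equation}\label{eq:random}
V_k=X_n\quad\text{for }k\in B_n,
\end{equation}
where the $X_n$ are independent and uniform on $[0,1]$. Both facts are checked in Section \ref{sec:NR}.
\end{remark}

\subsection{Context and bibliographical comments}
For \eqref{NLS} with a typical potential, Birkhoff normal forms give stability over polynomial times in high Sobolev regularity \cite{BG06}, and over longer times for analytic or Gevrey data \cite{FG13,BMP20}. On the circle, Yu and Li \cite{YL26} recently reached the time scale of Theorem \ref{th-main} for Gevrey data, again by a normal form iteration. Modulated Fourier expansions \cite{CHL08} are another approach in high regularity.

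The closest work is of course \cite{BG25}, which contains the only earlier proof of Theorem \ref{th-main} that we know of. Two of its ideas are kept here. The first is to take $V$ constant on dyadic blocks, so that the small divisors lose only logarithms. The second is to measure the solution with weights which are constant on the low blocks and smooth at high frequencies; this truncation is inspired there by \cite{Del09,BFGI21}. Sections \ref{sec:NR} and \ref{sec:drift} give short proofs of what we need from these ideas, and no result of \cite{BG25} is assumed.

What we replace is the longest part of that paper, the quantitative Birkhoff normal form theorem of \cite[Section 2]{BG25}. Our proof has no cohomological equation, no Lie transform and no sequence of changes of variables. There is thus no remainder to carry from one step to the next, and no estimate on the differential of a flow. As in \cite{BGR23}, we work on a Galerkin truncation, where all computations are legitimate.

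Switching on an interaction slowly is an old idea. It appears in quantum field theory \cite{GL51}, in adiabatic invariance to all orders \cite{Len59}, in semiclassical quantization \cite{SBR85}, and in the computation of slow manifolds, where Gottwald, Mohamad and Oliver \cite{GMO17} proved that it is exponentially accurate. We have not seen it used to prove long time stability for a Hamiltonian PDE. The Dyson series and the cut-off function used below are classical; for the latter see \cite[Section 1.3]{Hor}.

\subsection{Ideas of the proof}
Write the Hamiltonian as $H=Z_2+P$, with $Z_2$ quadratic. Let $\phi$ increase smoothly from $0$ to $1$ on $[0,1/\eps]$, let $w$ be the trajectory of the Hamiltonian $Z_2+\phi(t)P$ with $w(0)=v$, and set $\tau(v)=w(1/\eps)$. The map $\tau$ is symplectic. Since $1/\eps$ is much shorter than the local existence time $\eps^{-2p}$, it hardly changes the Sobolev norms. The energy changes only through $\phi$, so
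$$
H\circ\tau(v)=Z_2(v)+\int\phi'(t)P(w(t))\,\dd t .
$$
This is already a normal form. Indeed, expand $P(w(t))$ in powers of $v$. A monomial with small divisor $\Omega$ comes with the phase $e^{-it\Omega}$, which is integrated against a compactly supported function varying on the scale $1/\eps$. Its coefficient is therefore negligible unless $|\Omega|$ is at most about $\eps$.

This also explains the value of $T_\eps$. Put $L=|\log\eps|$. Up to degree $2r$, the relevant small divisors are larger than about $L^{-4r}$, and $L^{-4r}=\eps$ for $r=L/(4\log L)$. The terms of higher degree change the norms at a relative rate smaller than $\eps^r=1/T_\eps$.

\medskip
\noindent{\bf Notation.}
We set $\langle k\rangle=(1+|k|^2)^{1/2}$, $\|u\|_{H^s}^2=\sum\langle k\rangle^{2s}|u_k|^2$ and
$$
L=|\log\eps|,\qquad T=T_\eps=e^{L^2/(4\log L)},\qquad \eta=\min\big(1,\tfrac12(s_0-\tfrac d2)\big).
$$
The letter $C$ denotes constants which depend only on $(s_0,V,d,p)$, and $\eps$ is always assumed small enough in terms of these four parameters. The dependence on $s$ goes only through
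\begin{equation}\label{eq:cs}
c_s=4^s(s+2)\sup_{q\geq1}\,(2q)^{s+4}\,2^{-q}.
\end{equation}
By Cauchy--Schwarz, $\|u\|_{\ell^1}\leq\|u\|_{\ell^1_\eta}:=\sum\langle k\rangle^\eta|u_k|\leq C\|u\|_{H^{s_0}}$.

\section{Hamiltonian formalism and adiabatic normal form}

\subsection{Functional setting}
Let $f(u)=\sigma|u|^{2p}u$ and $U_t=e^{-it\omega}$. Since $\langle h_1+\dots+h_{2p+1}\rangle\leq(2p+1)\max_j\langle h_j\rangle$, Young's inequality gives
\begin{equation}\label{eq:tame}
\|f(u)\|_{H^s}\leq(2p+1)^{s+1}\|u\|_{\ell^1}^{2p}\|u\|_{H^s},\qquad s\geq0.
\end{equation}

Until Section \ref{sec:limit} we work in the finite dimensional space $E=\{u: u_k=0\text{ for }|k|>M\}$, and no constant depends on $M$. We denote by $\Pi$ the orthogonal projection onto $E$, and we set
$$
\mathcal B=\{u\in E:\ \|u\|_{H^{s_0}}<2^{s_0+1}\eps\}.
$$
The Hamiltonian system of a real function $G$ on $E$ is $i\partial_tu_k=\partial_{\overline{u_k}}G$. The derivative of a function $F$ along its solutions is
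$$
\{F,G\}=i\sum_k\big(\partial_{\overline{u_k}}F\,\partial_{u_k}G-\partial_{u_k}F\,\partial_{\overline{u_k}}G\big).
$$
The truncated equation $i\partial_tu=\omega u+\Pi f(u)$ is the system of
$$
H=Z_2+P,\qquad Z_2(u)=\sum_k\omega_k|u_k|^2,\qquad P(u)=\frac{\sigma}{p+1}\int_{\mathbb T^d}|u|^{2p+2}\,\dd x .
$$
It preserves the $L^2$ norm, so its solutions are global. We use two facts from classical mechanics: the flow of a time dependent Hamiltonian is symplectic, and a symplectic diffeomorphism $\tau$ maps the trajectories of $H\circ\tau$ onto those of $H$.

\subsection{Homogeneous polynomials}
For $\bk=(k_1,\dots,k_{2q})\in(\mathbb Z^d)^{2q}$, $q\geq2$, let
$$
u_{\bk}=u_{k_1}\cdots u_{k_q}\overline{u_{k_{q+1}}}\cdots\overline{u_{k_{2q}}},\qquad
\Omega(\bk)=\sum_{j\leq q}\omega_{k_j}-\sum_{j>q}\omega_{k_j}.
$$
Let $\mathcal M_q$ be the set of those $\bk$ with all $|k_j|\leq M$ and with zero momentum, that is $\sum_{j\leq q}k_j=\sum_{j>q}k_j$. We write $F\in\mathscr H_q(b)$ if $F(u)=\sum_{\bk\in\mathcal M_q}F_{\bk}u_{\bk}$ for some coefficients with $|F_{\bk}|\leq b$; no symmetry is required of them. For instance $P\in\mathscr H_{p+1}(1)$. Finally, $DF(u)=\dd F(u)(-i\Pi f(u))$ is the derivative of $F$ along the nonlinear part of the equation.

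\begin{lemma}\label{lem:poly}
If $F\in\mathscr H_q(b)$, then $|F(u)|\leq b\|u\|_{\ell^1}^{2q}$, $F\circ U_t\in\mathscr H_q(b)$ and $DF\in\mathscr H_{q+p}(2qb)$.
\end{lemma}

\begin{proof}
The first claim is clear, and the second follows from $(U_tu)_{\bk}=e^{-it\Omega(\bk)}u_{\bk}$. By Leibniz' rule, $DF$ is a sum of $2q$ polynomials. In the $j$-th one, the factor with index $k_j$ is replaced by a sum of products of $2p+1$ factors with total momentum $k_j$, with coefficients of modulus $(2\pi)^{-pd}\leq1$. The new indices determine $k_j$, so this polynomial belongs to $\mathscr H_{q+p}(b)$.
\end{proof}

\subsection{Adiabatic normal form}
The following result holds for every bounded real multiplier $V$.

\begin{theorem}\label{thm:NF}
There is a symplectic diffeomorphism $\tau$ of $E$ with the following properties.
\begin{enumerate}[i)]
\item For $v\in\mathcal B$ and $s\geq0$, $\ \|\tau^{\pm1}(v)\|_{H^s}\leq e^{c_s\sqrt\eps}\|v\|_{H^s}$.
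\item On $\mathcal B$, $H\circ\tau=Z_2+Q$, where $Q$ is an absolutely convergent series
$$
Q(v)=\sum_{q\geq2}\sum_{\bk\in\mathcal M_q}Q_{\bk}v_{\bk},\qquad |Q_{\bk}|\leq(4p/\eps)^{q-2}.
$$
\item If $\bk\in\mathcal M_q$, $q\leq L$ and $|\Omega(\bk)|\geq L^4\eps$, then $|Q_{\bk}|\leq T^{-1}(4p/\eps)^{q-2}$.
\end{enumerate}
\end{theorem}

\begin{proof}
\step{Step 1: The change of variables}
Fix a probability density $\psi\in C_c^\infty((0,1))$. Let $m=\lceil L^2\rceil$, and let $\phi$ be the convolution of $\mathbf 1_{[0,\infty)}$ with $m$ copies of $m\eps\,\psi(m\eps\,\cdot)$. Then $\phi$ is smooth and nondecreasing, $\phi=0$ on $(-\infty,0]$ and $\phi=1$ on $[1/\eps,\infty)$. Putting each derivative on a different copy, we get
\begin{equation}\label{eq:phi}
\|\phi^{(j)}\|_{L^\infty}\leq(Cm\eps)^j,\qquad0\leq j\leq m.
\end{equation}
For $v\in E$, let $w$ solve
$$
i\partial_tw=\omega w+\phi(t)\Pi f(w),\qquad w(0)=v,
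$$
and set $\tau(v)=w(1/\eps)$. This equation preserves the $L^2$ norm and has the Hamiltonian $Z_2+\phi(t)P$, so $\tau$ is a symplectic diffeomorphism of $E$. Since $\frac{\dd}{\dd t}\big(Z_2(w)+\phi P(w)\big)=\phi'P(w)$, we have $H\circ\tau=Z_2+Q$ with
\begin{equation}\label{eq:work}
Q(v)=\int_0^{1/\eps}\phi'(t)P(w(t))\,\dd t .
\end{equation}

Suppose that $w(t_0)\in\mathcal B$, where $t_0=0$ or $t_0=1/\eps$. As long as $\|w\|_{H^{s_0}}\leq2^{s_0+2}\eps$, \eqref{eq:tame} and the bound $(2p+1)^{s+1}\leq2^{p+1}c_s$ give
$$
\Big|\frac{\dd}{\dd t}\|w\|_{H^s}^2\Big|\leq Cc_s\eps^{2p}\|w\|_{H^s}^2\leq2c_s\eps^{3/2}\|w\|_{H^s}^2 .
$$
For $s=s_0$, since $e^{c_{s_0}\sqrt\eps}<2$, Gr\"onwall's lemma shows that this condition holds on all of $[0,1/\eps]$. Hence $\|w(t)\|_{H^s}\leq e^{c_s\sqrt\eps}\|w(t_0)\|_{H^s}$ on this interval for every $s\geq0$. This proves i).

\step{Step 2: Expansion of $Q$}
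Let $v\in\mathcal B$ and $0\leq t\leq1/\eps$. For a polynomial $F$, integrating the derivative of $\theta\mapsto F(U_\theta w(t-\theta))$ over $[0,t]$ gives Duhamel's formula
\begin{equation}\label{eq:duhamel}
F(w(t))=F(U_tv)+\int_0^t\phi(t-\theta)\,\big[D(F\circ U_\theta)\big](w(t-\theta))\,\dd\theta .
\end{equation}
Let $\Delta_n=\{0<\theta_1<\dots<\theta_n<1/\eps\}$ and $\theta_0=0$. For $\theta\in\Delta_n$ define
$$
K_0^\theta=P,\qquad K_j^\theta=D\big(K_{j-1}^\theta\circ U_{\theta_j-\theta_{j-1}}\big),\quad1\leq j\leq n .
$$
Put $q_n=(n+1)p+1\geq n+2$. Since $2q_{j-1}\leq4pj$, Lemma \ref{lem:poly} gives $K_n^\theta\in\mathscr H_{q_n}((4p)^nn!)$, with coefficients $K^\theta_{n,\bk}$ continuous in $\theta$. Iterating \eqref{eq:duhamel}, we obtain the Dyson series
\begin{equation}\label{eq:dyson}
P(w(t))=\sum_{n\geq0}\int_{\Delta_n}K_n^\theta(U_{t-\theta_n}v)\prod_{j=1}^n\phi(t-\theta_j)\,\dd\theta ,
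\end{equation}
whose first term is $P(U_tv)$. The domain $\Delta_n$ can be taken independent of $t$ because $\phi(t-\theta_n)=0$ for $\theta_n\geq t$. The remainder after $n$ iterations is the term of index $n$ with $w(t-\theta_n)$ in place of $U_{t-\theta_n}v$. Both have $\ell^1$ norm at most $C\eps$, by Step 1, and $|\Delta_n|=\eps^{-n}/n!$. So the term and the remainder are at most $(4p/\eps)^n(C\eps)^{2q_n}\leq(C\eps)^n$, even with absolute values on all monomials. This justifies \eqref{eq:dyson}.

Insert \eqref{eq:dyson} in \eqref{eq:work}. For $\bk\in\mathcal M_{q_n}$ and $\Omega=\Omega(\bk)$, the coefficient of $v_{\bk}$ is
$$
Q_{\bk}=\int_{\Delta_n}K^\theta_{n,\bk}\,e^{i\theta_n\Omega}I(\theta)\,\dd\theta,\qquad
I(\theta)=\int_{\mathbb R}e^{-it\Omega}\,\phi'(t)\prod_{j=1}^n\phi(t-\theta_j)\,\dd t ,
$$
and the coefficients of other degrees are zero. Thus $|Q_{\bk}|\leq(4p/\eps)^{q_n-2}\sup_\theta|I(\theta)|$. Since $|I|\leq\int\phi'=1$, this proves ii).

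\step{Step 3: Non-stationary phase}
The amplitude in $I$ is supported in $[0,1/\eps]$. By \eqref{eq:phi} and Leibniz' rule, its derivative of order $m-1$ is at most $(n+1)^{m-1}(Cm\eps)^m$. If $q_n\leq L$ and $|\Omega|\geq L^4\eps$, then $m-1$ integrations by parts give
$$
|I|\leq Cm\Big(\frac{C(n+1)m\eps}{|\Omega|}\Big)^{m-1}\leq Cm\Big(\frac CL\Big)^{m-1}\leq e^{-m}\leq T^{-1}.
$$
This proves iii).
\end{proof}

\section{Proof of Theorem \ref{th-main}}

\subsection{Non-resonant potentials}\label{sec:NR}
We call $\bk\in(\mathbb Z^d)^{2q}$ \emph{balanced} if each block $B_n$ contains as many of $k_1,\dots,k_q$ as of $k_{q+1},\dots,k_{2q}$. We denote by $\mu_1\geq\mu_2\geq\mu_3$ the three largest of the numbers $\langle k_j\rangle$, counted with multiplicity. An unbalanced $\bk$ has an entry outside $B_0$, so it satisfies $\log_2\mu_1\geq1$.

\begin{definition}\label{def:V}
The set $\mathcal V$ consists of the $V\in\ell^\infty(\mathbb Z^d;\mathbb R)$ for which there is $\gamma\in(0,1)$ such that
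\begin{equation}\label{eq:NR}
|\Omega(\bk)|\geq\Big(\frac{\gamma}{\log_2\mu_1}\Big)^{2q+2}\quad\text{for all $q\geq2$ and all unbalanced }\bk\in(\mathbb Z^d)^{2q}.
\end{equation}
\end{definition}

The condition in \cite{BG25} is $2|\Omega(\bk)|\geq\gamma'q^{-4}(\log_2\max_j|k_j|)^{-2q-1}$ for the same $\bk$ and some $\gamma'>0$. Since $q^4\leq16^q$, it implies \eqref{eq:NR} with $\gamma=\min(\gamma',1)/4$.

\begin{lemma}\label{lem:random}
The multiplier \eqref{eq:random} belongs to $\mathcal V$ with probability one.
\end{lemma}

\begin{proof}
Let $\bk$ be unbalanced and let $B_b$ be the last block containing one of its entries, so that $1\leq b\leq\log_2\mu_1$. Then $\Omega(\bk)\in\mathbb Z+Y$, where $Y=(2\pi)^{-d/2}\sum_{n\leq b}a_nX_n$ and the integers $a_n$ are not all zero. For given $q$ and $b$, at most $(b+1)^{2q}\leq(2b)^{2q}$ variables $Y$ arise in this way. Choose $n$ with $a_n\neq0$. Conditionally on the other variables, $Y$ is uniform on an interval of length at least $(2\pi)^{-d/2}$. So $\mathbb P(\operatorname{dist}(Y,\mathbb Z)<\delta)\leq A\delta$ for all $\delta>0$, with $A$ depending only on $d$. The probability that \eqref{eq:NR} fails is therefore at most
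$$
A\sum_{q\geq2}\sum_{b\geq1}(2b)^{2q}(\gamma/b)^{2q+2}=A\gamma^2\sum_{q\geq2}(2\gamma)^{2q}\sum_{b\geq1}b^{-2},
$$
which tends to $0$ with $\gamma$.
\end{proof}

From now on $V\in\mathcal V$. Let $r=\lceil L/(4\log L)\rceil$ and let $N$ be the smallest power of $2$ with $N^\eta\geq T$. Then $\eps^r\leq T^{-1}$ and $L^{-4r}\geq L^{-4}\eps$. Moreover $\log_2(2rN)\leq CL^2/\log L\leq\gamma L^2/2$. Hence, if $\bk$ is unbalanced, $q\leq r$ and $\mu_1\leq2rN$, then
\begin{equation}\label{eq:gap}
|\Omega(\bk)|\geq(2/L^2)^{2r+2}\geq4^rL^{-8}\eps\geq L^4\eps .
\end{equation}
The last inequality holds because $r/\log L\to\infty$.

\subsection{Smallness of the drift}\label{sec:drift}
Fix $s\geq0$ and set
$$
\mathcal N_s(v)=\sum_kg_k|v_k|^2,\qquad
g_k=\begin{cases}2^{2ns}&\text{if }k\in B_n\text{ with }2^n<N,\\ \langle k\rangle^{2s}&\text{otherwise.}\end{cases}
$$
The first case is exactly the case $\langle k\rangle\leq N$. We have $4^{-s}\langle k\rangle^{2s}\leq g_k\leq\langle k\rangle^{2s}$ for all $k$, so
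\begin{equation}\label{eq:equiv}
4^{-s}\|v\|_{H^s}^2\leq\mathcal N_s(v)\leq\|v\|_{H^s}^2 .
\end{equation}
Also $\{\mathcal N_s,Z_2\}=0$ and $\{\mathcal N_s,v_{\bk}\}=i\Gamma(\bk)v_{\bk}$, where $\Gamma(\bk)=\sum_{j\leq q}g_{k_j}-\sum_{j>q}g_{k_j}$. We compare $\Gamma$ with
$$
\rho(\bk)=\mu_1^s\mu_2^s\mu_3^\eta+\mu_1^\eta\mu_2^s\mu_3^s .
$$

\begin{lemma}\label{lem:weights}
Let $\bk\in\mathcal M_q$. Then
\begin{enumerate}[a)]
\item $|\Gamma(\bk)|\leq(2q)^{s+1}\rho(\bk)$;
\item $|\Gamma(\bk)|\leq C(s+2)(2q)^{s+1}T^{-1}\rho(\bk)$ if $q\leq r$ and $|\Omega(\bk)|<L^4\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
Zero momentum gives $\mu_1\leq2q\mu_2$. Since $|\Gamma|\leq2q\mu_1^{2s}$, a) follows. We turn to b).

Suppose first that $\mu_2\leq N$. Then $\mu_1\leq2rN$, so $\bk$ is balanced by \eqref{eq:gap}. In particular the largest entry shares its block with another entry, whence $\mu_1\leq N$. All entries thus lie in blocks on which $g$ is constant, and $\Gamma(\bk)=0$.

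Suppose now that $\mu_2>N$. Take the sign $+$ if the two largest entries lie in the same half of $\bk$, and the sign $-$ otherwise. Since $|\Omega(\bk)|\leq1$ and $|\omega_k-\langle k\rangle^2|\leq C$, we have
$$
|\Gamma(\bk)|\leq\mu_1^{2s}\pm\mu_2^{2s}+2q\mu_3^{2s}\qquad\text{and}\qquad\mu_1^2\pm\mu_2^2\leq Cq\mu_3^2 .
$$
For $0<x\leq1$ we have $1\pm x^s\leq(s+2)(1\pm x)$. With $x=\mu_2^2/\mu_1^2$, this gives
$$
\mu_1^{2s}\pm\mu_2^{2s}\leq C(s+2)q\,\mu_1^{2s}(\mu_3/\mu_1)^2\leq C(s+2)(2q)^{s+1}\mu_1^s\mu_2^s\,(\mu_3/N)^\eta .
$$
Finally $\mu_3^{2s}\leq(\mu_1/N)^\eta\mu_2^s\mu_3^s$, and $N^{-\eta}\leq T^{-1}$.
\end{proof}

\begin{proposition}\label{prop:drift}
For $v\in\mathcal B$ and $s\geq0$, $\ |\{\mathcal N_s,H\circ\tau\}(v)|\leq c_s\sqrt\eps\;T^{-1}\mathcal N_s(v)$.
\end{proposition}

\begin{proof}
The power series $Q$ converges absolutely on the open ball $\mathcal B$, so it can be differentiated term by term:
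$$
\{\mathcal N_s,H\circ\tau\}(v)=i\sum_{q\geq2}\sum_{\bk\in\mathcal M_q}\Gamma(\bk)Q_{\bk}v_{\bk}.
$$
Put $\delta_q=T^{-1}$ for $q\leq r$ and $\delta_q=1$ for $q>r$. Then
\begin{equation}\label{eq:product}
|\Gamma(\bk)Q_{\bk}|\leq C(s+2)(2q)^{s+1}(4p/\eps)^{q-2}\delta_q\,\rho(\bk).
\end{equation}
For $q>r$ this follows from Theorem \ref{thm:NF} ii) and Lemma \ref{lem:weights} a). For $q\leq r$, use iii) and a) if $|\Omega(\bk)|\geq L^4\eps$, noting that $r\leq L$, and use ii) and b) otherwise.

Next, $\rho(\bk)$ is at most the sum of $\langle k_a\rangle^s\langle k_b\rangle^s\langle k_c\rangle^\eta$ over all triples $(a,b,c)$ of distinct positions. Once the other entries are fixed, $k_a$ and $k_b$ determine each other by zero momentum. Applying Cauchy--Schwarz to the sum over this pair, we get
$$
\sum_{\bk\in\mathcal M_q}\rho(\bk)|v_{\bk}|\leq(2q)^3\|v\|_{H^s}^2\|v\|_{\ell^1_\eta}^{2q-2}\leq4^s(2q)^3(C\eps)^{2q-2}\mathcal N_s(v).
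$$
Together with \eqref{eq:product}, \eqref{eq:cs} and $\eps^r\leq T^{-1}$, this gives
$$
|\{\mathcal N_s,H\circ\tau\}(v)|\leq c_s\,\mathcal N_s(v)\sum_{q\geq2}(C\eps)^q\delta_q\leq c_s\,\mathcal N_s(v)\,\big(C\eps^2+C^{r+1}\eps\big)\,T^{-1}.
$$
Since $r=o(L)$, we have $C\eps^2+C^{r+1}\eps\leq\sqrt\eps$.
\end{proof}

\subsection{End of the proof}

\subsubsection{The bootstrap}
Let $u^M$ solve the truncated equation with $u^M(0)=\Pi u^{(0)}$. Then $v=\tau^{-1}(u^M)$ is a trajectory of $H\circ\tau$, and $v(0)\in\mathcal B$ by Theorem \ref{thm:NF} i). As long as $|t|\leq T$ and $v$ stays in $\mathcal B$, Proposition \ref{prop:drift} gives $\mathcal N_s(v(t))\leq e^{c_s\sqrt\eps}\mathcal N_s(v(0))$. By \eqref{eq:equiv} and i), it follows that
$$
\|v(t)\|_{H^s}\leq2^se^{2c_s\sqrt\eps}\|\Pi u^{(0)}\|_{H^s}\qquad\text{for all }s\geq0 .
$$
For $s=s_0$ the right-hand side is at most $\frac32\,2^{s_0}\eps$, so $v$ stays in $\mathcal B$ for all $|t|\leq T$. Using i) once more, we obtain
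\begin{equation}\label{eq:uniform}
\|u^M(t)\|_{H^s}\leq C_s\|\Pi u^{(0)}\|_{H^s}\quad\text{for }|t|\leq T,\ s\geq0,\qquad C_s:=2^se^{3c_s}.
\end{equation}

\subsubsection{Removing the truncation}\label{sec:limit}
Since $H^{s_0}$ is an algebra, $f$ is Lipschitz on its bounded sets. By Picard's theorem, \eqref{NLS} has a unique maximal solution $u\in C^0(\mathcal I;H^{s_0})\cap C^1(\mathcal I;H^{s_0-2})$, and $\|u(t)\|_{H^{s_0}}$ blows up at any finite endpoint of the interval $\mathcal I$.

Let $J\subset\mathcal I\cap[-T,T]$ be a compact interval containing $0$. On $J$, both $u$ and $u^M$ are bounded in $H^{s_0}$, uniformly in $M$. Duhamel's formula for $\Pi u-u^M$ then gives, for $t\in J$,
$$
\|(u-u^M)(t)\|_{H^{s_0}}\leq\sup_J\|u-\Pi u\|_{H^{s_0}}+C_J\Big|\int_0^t\|(u-u^M)(\theta)\|_{H^{s_0}}\,\dd\theta\Big| ,
$$
with $C_J$ independent of $M$. The supremum tends to $0$ as $M\to\infty$, because $u(J)$ is compact. By Gr\"onwall's lemma, $u^M\to u$ in $C^0(J;H^{s_0})$. Fatou's lemma and \eqref{eq:uniform} now give \eqref{eq:main} on $\mathcal I\cap[-T,T]$ whenever $u^{(0)}\in H^s$. The case $s=s_0$ excludes blow-up, so $[-T,T]\subset\mathcal I$.

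Finally, if $u^{(0)}\in H^s$, then $f(u)$ is bounded in $H^s$ on $[-T,T]$ by \eqref{eq:tame}. By Duhamel's formula, $t\mapsto U_{-t}u(t)$ is Lipschitz with values in $H^s$, and hence $u\in C^0([-T,T];H^s)$. This completes the proof of Theorem \ref{th-main}. \qed

\end{document}
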